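\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}

\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathbb{F}}}

\begin{document}

\title[The Bridson--Kropholler conjecture]{A counterexample to the Bridson--Kropholler conjecture on cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Kropholler conjectured that an elementary amenable group of Hirsch length $h$ and cardinality $\aleph_n$ ($0<n<\omega$) has cohomological dimension $h+n+1$ over every non-zero commutative ring over which its homological dimension is finite. We disprove this. For all $h,n\geq 1$ we construct, in $ZFC$, an elementary amenable group of Hirsch length $h$ and cardinality $\aleph_n$ whose rational cohomological dimension is $h+n$. Nevertheless, every contractible complex on which this group acts with finite stabilizers has dimension at least $h+n+1$. We also prove the conjectured formula for nilpotent-by-polycyclic-by-finite groups.
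\end{abstract}

\maketitle

\section{Introduction}
In 1970 Stammbach \cite{Sta} showed that the rational homological dimension of a soluble group is its Hirsch length. Kropholler and Mart\'inez-P\'erez \cite{KM} extended this to every elementary amenable group $G$ and every non-zero commutative ring $k$: if $\hd_kG$ is finite, then it equals the Hirsch length $h(G)$. The cohomological dimension $\cd_kG$ is harder to determine, since it also depends on the cardinality of $G$. Bridson and Kropholler \cite[Conjecture III.1]{BK} proposed a complete description. Assuming $\hd_kG<\infty$, it predicts for countable $G$ the value $h(G)$ or $h(G)+1$, according as $G$ is constructible or not, and for uncountable $G$ that
\begin{equation}\label{conj}
\cd_kG=h(G)+n+1 \qquad\text{if } |G|=\aleph_n,\ 0<n<\omega .
\end{equation}
For $h(G)=0$ the formula goes back to Holt \cite{Ho} (see also \cite{KT} and \cite{DKLT}); our concern is positive Hirsch length. Bridson and Kropholler settled the case of countable nilpotent-by-polycyclic-by-finite groups over $\Q$. For uncountable groups in that class they reduced the problem to a further conjecture on first cohomology.

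We shall prove \eqref{conj} for nilpotent-by-polycyclic-by-finite groups and all $k$ (Theorem \ref{positive}). Our main result is that \eqref{conj} is false in general: it fails over $\Q$ for every positive Hirsch length and every $n\geq1$ (Theorem \ref{main}). The examples also show that the rational cohomological dimension of an elementary amenable group can be smaller than the dimension of every contractible complex on which it acts properly.

The construction has a parallel in the work of Shelah and Str\"ungmann \cite{SS} on $\Ext(G,\Z)$. They build a group as a continuous chain whose steps meet two opposite demands. Some homomorphisms have liftings which extend along the whole chain. Others have liftings at every stage, but these liftings are forced to involve basis elements of ever larger index, so that finiteness of supports and a pigeonhole argument exclude a global lifting. Our chain shows the first behaviour for rational cocycles and the second for cocycles modulo $2$, where we use a form of their lifting argument (Lemma \ref{chain}). The step lemma in \cite{SS} comes from $(V=L)$, while ours is a construction with finite groups, and so no additional axiom is needed.\\

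Coefficient rings are commutative and non-zero. Modules are left modules, and are turned into right modules by $g\mapsto g^{-1}$ where necessary. We write $M^G$ and $M_G$ for invariants and coinvariants, and $X^{(J)}$ for the restricted direct power of a group or module $X$. For a finite group $E$ we put $e_E=|E|^{-1}\sum_{g\in E}g\in\Q E$. Background on group cohomology can be found in \cite{Br} and on soluble groups in \cite{LR}.

\section{The dimension of elementary amenable groups}
This section collects the known bounds and the tools by which we shall detect cohomology. We begin with the theorem of Kropholler and Mart\'inez-P\'erez.

\begin{lemma}\label{hd}
If $G$ is elementary amenable, then $\hd_kG$ is either infinite or equal to $h(G)$.
\end{lemma}

\begin{proof} See \cite{KM}. \end{proof}

Upper bounds for projective dimension come from two classical results. The first is due to Jensen and Osofsky, the second to Auslander.

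\begin{lemma}\label{upper}
Let $R$ be any ring and $n<\omega$.
\begin{enumerate}
\item A flat $R$-module with at most $\aleph_n$ generators and relations has projective dimension at most $n+1$.
\item If $X$ is the union of a continuous well-ordered chain of submodules $X_\alpha$, where $X_0=0$ and each $X_{\alpha+1}/X_\alpha$ has projective dimension at most $n$, then $X$ has projective dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof} See \cite{Je}, \cite{Os1} for (i) and \cite[Proposition 3]{Au} for (ii). \end{proof}

Applying (i) to a flat syzygy in the bar resolution gives
\begin{equation}\label{bound}
\cd_kG\leq \hd_kG+n+1\qquad\text{if } |G|\leq\aleph_n .
\end{equation}
Thus the content of \eqref{conj} is the lower bound. A ring homomorphism $k\to k'$ yields $\cd_{k'}G\leq\cd_kG$, so lower bounds need only be proved over fields. For the rest of this section $k$ is a field.

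\begin{lemma}\label{sections}
\begin{enumerate}
\item The invariant $\cd_k$ does not increase on passing to a subgroup, or to the quotient by a locally finite normal subgroup whose element orders are invertible in $k$.
\item If $M$ is a $kA$-module with $H^i(A,M)\neq0$ and $V$ is a $kL$-module with $H_j(L,V)\neq0$, then $H^{i+j}(A\times L,\Hom_k(V,M))\neq0$. In particular, $\cd_k(A\times L)\geq\cd_kA+\hd_kL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction, and taking coinvariants under a normal subgroup as in (i), are exact functors which preserve projectives. This gives (i). For (ii) let $P$ and $P'$ be projective resolutions of $k$ over $kA$ and $kL$. Then
\[ \Hom_{A\times L}(P\otimes_kP',\Hom_k(V,M))\cong\Hom_k(V\otimes_{kL}P',\Hom_A(P,M)). \]
Since $k$ is a field, $\Hom_k(H_j(L,V),H^i(A,M))$ is a direct summand of the cohomology of this complex in degree $i+j$.
\end{proof}

The second part of the next lemma is due to Dicks, Kropholler, Leary and Thomas. The other two are standard.

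\begin{lemma}\label{proper}
\begin{enumerate}
\item Suppose there is a contractible $d$-dimensional $G$-CW-complex with finite stabilizers. If the $kG$-module $M$ is free over $kP$ for every finite $P\leq G$, then $H^i(G,M)=0$ for $i>d$.
\item If $T$ is locally finite of cardinality $\aleph_n$ and $M$ is a free $kT$-module, then $H^i(T,M)=0$ for $i>n+1$.
\item If $T$ is locally finite and countably infinite, then $H^1(T,kT)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Shapiro's lemma, the cellular chain complex in (i) is a resolution of $k$ by modules which are acyclic for $\Hom_G(-,M)$. This proves (i). By \cite{DKLT} the group in (ii) has such a complex of dimension $n+1$. For (iii) write $T$ as a strictly increasing union of finite groups $P_j$, and let $\chi$ be the characteristic function of $\bigcup_j(P_{2j+1}\setminus P_{2j})$. Then $g\mapsto g\chi-\chi$ is a derivation into $kT$. It is not inner, because $\chi$ is not constant outside a finite set.
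\end{proof}

We now give the form in which the lifting argument of \cite{SS} will be used. Closure arguments of this kind have been applied to homological dimension since Osofsky \cite{Os2}.

\begin{lemma}\label{chain}
Let $\kappa$ be a regular uncountable cardinal and let $G$ be the union of a continuous chain of subgroups $G_\alpha$ $(\alpha<\kappa)$ of cardinality less than $\kappa$. Let $M$ be a $kG$-module and $d\geq1$. Assume that for all $\alpha<\kappa$
\begin{enumerate}
\item $H^{d+1}(G_\alpha,M^{(\alpha)})=0$;
\item the restriction $H^d(G_{\alpha+1},M)\to H^d(G_\alpha,M)$ is not surjective.
\end{enumerate}
Then $H^{d+1}(G,M^{(\kappa)})\neq0$.
\end{lemma}

\begin{proof}
We use inhomogeneous cochains. By (ii) there is a cocycle $c_\alpha:G_\alpha^d\to M$ which does not extend to a cocycle on $G_{\alpha+1}$. Let $\tilde c_\alpha:G_{\alpha+1}^d\to M$ be its extension by zero.

We define cocycles $z_\alpha:G_\alpha^{d+1}\to M^{(\alpha)}$, each extending the earlier ones. Put $z_0=0$ and take unions at limit ordinals. Given $z_\alpha$, use (i) to write $z_\alpha=\partial y$ with $y:G_\alpha^d\to M^{(\alpha)}$, and let $\tilde y$ be the extension of $y$ by zero to $G_{\alpha+1}^d$. Put
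\[ z_{\alpha+1}=(\partial\tilde y,\partial\tilde c_\alpha):G_{\alpha+1}^{d+1}\longrightarrow M^{(\alpha)}\oplus M=M^{(\alpha+1)} . \]
This extends $z_\alpha$ because $\partial c_\alpha=0$.

Suppose that $z=\bigcup_\alpha z_\alpha$ equals $\partial w$ for some $w:G^d\to M^{(\kappa)}$. Each value of $w$ has finite support, so for every $\beta<\kappa$ there is $\beta'$ with $\beta<\beta'<\kappa$ and $w(G_\beta^d)\subseteq M^{(\beta')}$. Iterating $\omega$ times we find $\alpha<\kappa$ with $w(G_\alpha^d)\subseteq M^{(\alpha)}$. The $\alpha$-th coordinate $w_\alpha$ of $w$ then vanishes on $G_\alpha^d$, while $\partial w_\alpha=\partial\tilde c_\alpha$ on $G_{\alpha+1}$. So $\tilde c_\alpha-w_\alpha$ is a cocycle on $G_{\alpha+1}$ which extends $c_\alpha$, a contradiction.
\end{proof}

The following abelian case is well known (compare \cite{Os2}, \cite{Ho}). We include the short deduction from Lemma \ref{chain}.

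\begin{lemma}\label{abelian}
If $A$ is an elementary abelian $p$-group of cardinality $\aleph_n$, then $H^{n+1}(A,(kA)^{(\omega_n)})\neq0$. Hence $\cd_kA\geq n+1$.
\end{lemma}

\begin{proof}
For $n=0$ use Lemma \ref{proper}(iii). For $n>0$ write $A$ as a continuous union of subgroups $A_\alpha$ of cardinality $\aleph_{n-1}$, where $A_{\alpha+1}=A_\alpha\times C$ with $C$ of order $p$. We apply Lemma \ref{chain} with $M=kA$ and $d=n$. Its first condition follows from Lemma \ref{proper}(ii). Over $A_{\alpha+1}$ we have $M\cong F\otimes_kkC$, where $F$ is a free $kA_\alpha$-module of rank $\aleph_n$. By induction, $C$ acts non-trivially on $H^n(A_\alpha,M)=H^n(A_\alpha,F)\otimes_kkC$. But $C$ fixes every class restricted from $A_{\alpha+1}$, so the second condition holds as well.
\end{proof}

\section{The nilpotent-by-polycyclic case}
Here we verify \eqref{conj} for two classes of virtually soluble groups. The first is the class studied in \cite{BK}. The second shows where a counterexample cannot be found. In both cases a pigeonhole argument leads to a direct product.

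\begin{theorem}\label{positive}
Let $k$ be a non-zero commutative ring and let $G$ be a group of cardinality $\aleph_n$, $0<n<\omega$, with $\hd_kG<\infty$. Assume that either
\begin{enumerate}
\item $G$ is nilpotent-by-polycyclic-by-finite, or
\item $G$ is virtually soluble and has a polycyclic subgroup of Hirsch length $h(G)$.
\end{enumerate}
Then $\cd_kG=h(G)+n+1$.
\end{theorem}

\begin{proof}
Put $h=h(G)$. By Lemma \ref{hd} and \eqref{bound} only the lower bound is needed, and we may assume that $k$ is a field. The orders of the torsion elements of $G$ are invertible in $k$ since $\hd_kG<\infty$. Lemma \ref{sections}(i) therefore allows us to pass repeatedly to subgroups and to quotients by locally finite normal subgroups.

We first find a locally finite normal subgroup $T$ with $G/T$ countable, a finite $G$-invariant series of $T$ with abelian factors, and a countable subgroup $L$ of Hirsch length $h$ which acts on each factor through a polycyclic-by-finite group.

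In case (i) let $N$ be a nilpotent normal subgroup with $G/N$ polycyclic-by-finite, and let $T$ be the torsion subgroup of $N$. The group $N/T$ is torsion-free nilpotent of finite Hirsch length, so $G/T$ is countable. Intersect $T$ with the lower central series of $N$, and take any countable $L$ with $G=TL$. The factors are centralized by $N$, as required.

In case (ii) we may assume that $G$ is soluble. Let $T$ be its largest periodic normal subgroup. By a theorem of Mal'cev \cite[Section 5.2]{LR}, $G/T$ has a finite series whose factors are finite or torsion-free abelian of finite rank, so it is countable. Take the derived series of $T$ and a polycyclic subgroup $L$ of Hirsch length $h$.

Some factor of the series has cardinality $\aleph_n$. Dividing by the term below it, we may assume that this factor is a normal subgroup of $G$. As $\aleph_n$ has uncountable cofinality, there is a prime $p$ for which its elements of order dividing $p$ form a group $B$ of cardinality $\aleph_n$. Put $Q=L/C_L(B)$. Then $B$ is a module over $\F_pQ$, a countable noetherian ring.

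Let $C=\bigoplus_{j\in J}C_j$ be the sum of a maximal independent family of non-zero cyclic submodules of $B$. It is essential in $B$. Over a countable noetherian ring, Baer's construction embeds $C$ in an injective module of cardinality at most $|C|+\aleph_0$, and $B$ embeds in this module too. Hence $|J|=\aleph_n$.

Choose a maximal submodule $C'_j$ of each $C_j$. By Roseblade's theorem \cite{Ro}, simple $\F_pQ$-modules are finite when $Q$ is polycyclic-by-finite. Since $Q$ has only countably many subgroups of finite index, there are a set $J_0\subseteq J$ of cardinality $\aleph_n$ and a subgroup $L_0$ of finite index in $L$ which acts trivially on $C_j/C'_j$ for all $j\in J_0$. The group
\[ \Bigl(\bigoplus_{j\in J_0}C_j\Bigr)L_0\Big/\bigoplus_{j\in J_0}C'_j \]
contains the central subgroup $A=\bigoplus_{j\in J_0}C_j/C'_j$. It also contains the image $L_1$ of $L_0$, which is countable of Hirsch length $h$. A complement $A_1$ of $A\cap L_1$ in $A$ has cardinality $\aleph_n$. Now Lemmas \ref{sections}, \ref{abelian} and \ref{hd} give
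\[ \cd_kG\geq\cd_k(A_1\times L_1)\geq n+1+h. \qedhere \]
\end{proof}

\section{The general case}
We come to the main theorem. The proof of Theorem \ref{positive} succeeded because the torsion subgroup had many sections with a periodic action. To defeat \eqref{conj} we construct a countable locally finite group $S$ with an automorphism of the opposite kind: in every rational representation of $S\rtimes\langle t\rangle$, a non-zero vector fixed by $t$ stays non-zero in the $S$-coinvariants. We then adjoin $\omega_n$ copies of $S$ to $\langle t\rangle$, one at a time. Over $\Q$ the property of $S$ makes each step flat, and this saves one dimension. Modulo $2$ the same steps satisfy the hypotheses of Lemma \ref{chain}. The group $S$ is a union of finite symmetric groups, each of which removes the unwanted vectors left by its predecessor.

\begin{theorem}\label{main}
For all integers $h,n\geq1$ there is a group $G$, an extension of a locally finite group by $\Z^h$, such that
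\begin{enumerate}
\item $|G|=\aleph_n$ and $\hd_\Q G=h(G)=h$;
\item $\cd_kG=h+n$ for every non-zero commutative $\Q$-algebra $k$;
\item every contractible $G$-CW-complex with finite stabilizers has dimension at least $h+n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We shall construct finite groups $E_j$ and isomorphisms $\tau_j:A_j\to B_j$ between subgroups of $E_j$ $(j<\omega)$ with the following properties.
\begin{itemize}
\item[(a)] $E_0$ has order $2$, and $E_j$ is a proper subgroup of $E_{j+1}$.
\item[(b)] $E_j\leq A_{j+1}\cap B_{j+1}$, and $\tau_{j+1}$ extends $\tau_j$.
\item[(c)] There is a finite set $Y_j$ of positive integers such that the iterates $\tau_{j+1}^q$ $(q\in Y_j)$ are defined on $E_j$, and $\sum_{q\in Y_j}\tau_{j+1}^q(e_{E_j})$ is a unit of $\Q E_{j+1}$.
\end{itemize}
Let us first see that this is enough. The group $S=\bigcup_jE_j$ is countably infinite and locally finite, and $\tau=\bigcup_j\tau_j$ is an automorphism of $S$. For $\alpha\leq\omega_n$ put
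\[ T_\alpha=S^{(\alpha)},\qquad G_\alpha=T_\alpha\rtimes\langle t\rangle, \]
where $t$ has infinite order and conjugation by $t$ is $\tau$ on every factor. These groups form a continuous chain starting with $G_0=\langle t\rangle$, and the isomorphism type of $G_\alpha$ depends only on $|\alpha|$. Let
\[ \Gamma=G_{\omega_n},\qquad G=\Gamma\times\Z^{h-1} . \]
Coinvariants under a locally finite group are exact on rational modules, so $\hd_\Q G\leq h$. Since $G$ contains $\Z^h$, assertion (i) follows.

\medskip
\noindent\underline{Part A:} \emph{Each step is flat over $\Q$.}\quad
We claim that
\begin{equation}\label{star}
W^{\langle t\rangle}\longrightarrow W_S \ \text{ is injective for every $\Q[S\rtimes\langle t\rangle]$-module } W .
\end{equation}
Let $tw=w$ and suppose that $w$ is a finite sum of elements $(g-1)w'$ with $g\in S$. Choose $j$ such that all these $g$ lie in $E_j$. Then $e_{E_j}w=0$, and hence $\tau^q(e_{E_j})w=t^qe_{E_j}t^{-q}w=0$ for all $q$. By (c) we get $w=0$, which proves \eqref{star}.

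For $\alpha<\omega_n$ let $D_\alpha$ be the kernel of the augmentation $\Q[G_{\alpha+1}/G_\alpha]\to\Q$. For any $\Q G_{\alpha+1}$-module $V$, Shapiro's lemma gives an exact sequence
\[ H_2(G_{\alpha+1},V)\to\Tor_1^{\Q G_{\alpha+1}}(V,D_\alpha)\to H_1(G_\alpha,V)\to H_1(G_{\alpha+1},V). \]
For $\beta=\alpha,\alpha+1$ there are natural isomorphisms $H_i(G_\beta,V)\cong H_i(\langle t\rangle,V_{T_\beta})$. So the first term is zero. The last map is the natural map $W^{\langle t\rangle}\to(W_S)^{\langle t\rangle}$ for $W=V_{T_\alpha}$, which is a module over $G_{\alpha+1}/T_\alpha=S\rtimes\langle t\rangle$. It is injective by \eqref{star}. Hence the $\Tor$ group vanishes, and $D_\alpha$ is a flat $\Q G_{\alpha+1}$-module.

\medskip
\noindent\underline{Part B:} \emph{Proof of} (ii).\quad
Both $D_\alpha$ and $\Q G_{\alpha+1}$ have cardinality at most $\aleph_{n-1}$. By Lemma \ref{upper}(i), $D_\alpha$ has projective dimension at most $n$. For $\alpha\leq\omega_n$ put
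\[ X_\alpha=\ker\bigl(\Q[\Gamma/G_0]\to\Q[\Gamma/G_\alpha]\bigr). \]
This is a continuous chain of $\Q\Gamma$-modules with $X_0=0$ and
\[ X_{\alpha+1}/X_\alpha\cong\ker\bigl(\Q[\Gamma/G_\alpha]\to\Q[\Gamma/G_{\alpha+1}]\bigr)\cong\Q\Gamma\otimes_{\Q G_{\alpha+1}}D_\alpha . \]
By Lemma \ref{upper}(ii), $X_{\omega_n}$ has projective dimension at most $n$. In the exact sequence
\[ 0\to X_{\omega_n}\to\Q[\Gamma/\langle t\rangle]\to\Q\to0 \]
the middle term has projective dimension at most $1$. Therefore $\cd_\Q\Gamma\leq n+1$, and $\cd_kG\leq\cd_\Q G\leq h+n$.

By (a), $G$ contains $(\Z/2\Z)^{(\omega_n)}\times\Z^{h-1}$. Lemmas \ref{sections} and \ref{abelian}, applied to a residue field of $k$, give $\cd_kG\geq h+n$.

\medskip
\noindent\underline{Part C:} \emph{Proof of} (iii).\quad
In this part $k=\F_2$. We show by induction on $m\leq n$ that
\begin{equation}\label{modtwo}
H^{m+2}\bigl(G_{\omega_m},(kG_{\omega_m})^{(\omega_m)}\bigr)\neq0 .
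\end{equation}
This suffices. Indeed, let $\Z^{h-1}$ act trivially on $F=(k\Gamma)^{(\omega_n)}$. Then \eqref{modtwo} and Lemma \ref{sections}(ii) give $H^{h+n+1}(G,F)\neq0$. All finite subgroups of $G$ lie in $\Gamma$, so (iii) follows from Lemma \ref{proper}(i).

Let $m=0$, and put $T=T_\omega$ and $M=kG_\omega=\bigoplus_{q\in\Z}t^qkT$. By the Hochschild--Serre spectral sequence, the cokernel of $t-1$ on $H^1(T,M)$ embeds in $H^2(G_\omega,M)$. Here $t$ acts on derivations by $(t\cdot x)(g)=t\,x(t^{-1}gt)$. By Lemma \ref{proper}(iii) there is a derivation $c:T\to kT$ which is not inner. Suppose that its class in the cokernel is zero, so that $c-(t\cdot x-x)$ is inner for some derivation $x:T\to M$.

Let $x_q$ be the component of $x$ in $t^qkT$, and put $u_q=t^{-q}\cdot x_q$, a derivation from $T$ to $kT$. Comparing components, we see that $c-(u_{-1}-u_0)$ is inner, that $u_{q-1}-u_q$ is inner for $q\neq0$, and that $u_{q-1}=u_q$ for almost all $q$. Thus $u_q$ has a constant value $u^+$ for large positive $q$ and a constant value $u^-$ for large negative $q$, and $c-(u^--u^+)$ is inner.

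Let $u$ be $u^+$ or $u^-$. For each $g\in T$ we have $u_q(t^{-q}gt^q)=t^{-q}x_q(g)=0$ for almost all $q$. So for every $i<\omega$ the $i$-th factor of $T$ contains some $g_i\neq1$ with $u(g_i)=0$. Any $g\in T$ commutes with almost all $g_i$, and for these
\[ g_iu(g)=u(g_ig)=u(gg_i)=u(g). \]
An element of $kT$ with infinite stabilizer is zero. Hence $u^+=u^-=0$ and $c$ is inner, a contradiction. This proves \eqref{modtwo} for $m=0$.

Now let $m>0$. We apply Lemma \ref{chain} to the chain $G_\alpha$ $(\omega_{m-1}\leq\alpha<\omega_m)$, reindexed by $\omega_m$, with $M=kG_{\omega_m}$ and $d=m+1$. Its first condition follows from Lemma \ref{proper}(ii) for $T_\alpha$ and the spectral sequence. To check the second, write $H=G_\alpha$ and $K=G_{\alpha+1}=S\rtimes H$, and let $I$ be the kernel of the augmentation $k[K/H]\to k$. In the exact sequence
\[ H^d(K,M)\to H^d(H,M)=\Ext^d_{kK}(k[K/H],M)\xrightarrow{\ \varphi\ }\Ext^d_{kK}(I,M) \]
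we must show that $\varphi\neq0$.

Over $S$, the module $k[K/H]$ is free of rank one and $I$ is the augmentation ideal. For $i\geq1$ we have $\Ext^i_{kS}(I,M)=H^{i+1}(S,M)=0$ by Lemma \ref{proper}(ii). Hence the spectral sequence for the normal subgroup $S$ identifies $\varphi$ with the map
\[ H^d(H,M)\longrightarrow H^d(H,\Der(S,M)) \]
induced by sending each element of $M$ to its inner derivation.

Let $x\in\Der(S,M)$ and let $P\leq S$ be a finite subgroup of even order. Since $M$ is free over $kP$, there is $v\in M$ with $x(g)=gv-v$ for all $g\in P$. It is unique modulo $M^P=(\sum_{g\in P}g)M$, and this subspace maps to zero in $M_S$ because $|P|$ is even. The subgroups $P$ form a directed system, so the image $\varepsilon(x)$ of $v$ in $M_S$ depends only on $x$. For $a\in H$ the derivation $a\cdot x$ is given on $aPa^{-1}$ by $av$. Thus $\varepsilon:\Der(S,M)\to M_S$ is a $kH$-homomorphism.

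The composite $M\to\Der(S,M)\to M_S$ is the canonical projection. It splits over $H$, because $M_S$ is a free $kH$-module, of rank $\aleph_m$. As $H\cong G_{\omega_{m-1}}$, the induction hypothesis gives $H^d(H,M_S)\neq0$. So $\varphi\neq0$, and \eqref{modtwo} follows.

\medskip
\noindent\underline{Part D:} \emph{The construction.}\quad
Write $\Sym[a,b]$ for the group of permutations of $\Z$ supported in the interval $[a,b]$, and $\sigma$ for conjugation by the translation $u\mapsto u+1$. We take
\[ E_j=\Sym[0,N_j-1],\qquad A_j=\Sym[0,N_j-2],\qquad B_j=\Sym[1,N_j-1], \]
and let $\tau_j$ be the restriction of $\sigma$. Start with $N_0=2$. Given $N_j$, apply Lemma \ref{step} below with $N=N_j$ to obtain $D$, $f$ and $Y$. Put $N_{j+1}=D+2$ and $Y_j=Y$, and regard $E_j$ as a subgroup of $E_{j+1}$ by means of $f$. Since $A_{j+1}\cap B_{j+1}=\Sym[1,D]$, conditions (a), (b) and (c) hold. This proves the theorem, subject to Lemma \ref{step}.
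\end{proof}

The step lemma requires two facts about finite groups. The first rests on St\o rmer's version of de Finetti's theorem \cite[Section 2]{Sto}. It concerns the states on the infinite tensor power of a unital $C^*$-algebra which are \emph{symmetric}, that is, invariant under all finite permutations of the factors. It says that the extreme points of the set of symmetric states are the product states $\psi\otimes\psi\otimes\cdots$.

For a group $E$ and a set $I\subseteq\{1,\dots,m\}$, let $\delta_I:E\to E^m$ be the homomorphism which places $g$ in the coordinates from $I$, and $1$ elsewhere.

\begin{lemma}\label{diagonals}
Let $E$ be a finite group of order $s$. For some $m\geq s$ the element $x_m=\sum_{|I|=s}\delta_I(e_E)$ is a unit of $\Q[E^m]$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $m\geq s$ the element $x_m$ is a non-invertible sum of projections in the $C^*$-algebra $\C[E^m]=(\C E)^{\otimes m}$. So some state vanishes on all these projections. Average it over the permutations of the $m$ factors, and extend the result to a state of the infinite tensor power of $\C E$. A weak$^*$ cluster point of these states, as $m\to\infty$, is symmetric and vanishes on the projection $e=\delta_{\{1,\dots,s\}}(e_E)$.

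The symmetric states which vanish on $e$ therefore form a non-empty closed face of the set of all symmetric states. By the theorems of Krein--Milman and St\o rmer, there is a state $\psi$ of $\C E$ with $\psi^{\otimes s}(e)=0$. Represent $\psi$ by a unit vector $\xi$ in a finite-dimensional unitary representation of $E$. Then $e\,\xi^{\otimes s}=0$, that is,
\[ \sum_{a\in E}(a\xi)^{\otimes s}=0 . \]
Choose a linear form $\lambda$ with $\lambda(g\xi)\neq0$ for all $g\in E$. Index the $s$ tensor factors by $E$, and consider the form $\bigotimes_{g\in E}(\lambda\circ g)$. On each $(a\xi)^{\otimes s}$ it takes the same non-zero value $\prod_{g\in E}\lambda(g\xi)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{pkernel}
Let $\Sigma\to\Sigma'$ be a homomorphism of finite groups whose kernel is a $p$-group. If the image of $x\in\Z\Sigma$ in $\F_p\Sigma'$ is a unit, then $x$ is a unit of $\Q\Sigma$.
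\end{lemma}

\begin{proof}
In a finite-dimensional algebra the inverse of a unit is a polynomial in that unit. So we may assume that the homomorphism is onto. The kernel of $\F_p\Sigma\to\F_p\Sigma'$ is nilpotent, and hence $x$ is a unit modulo $p$. Multiplication by $x$ on $\Z\Sigma$ therefore has non-zero determinant.
\end{proof}

It remains to place the subgroups $\delta_I(E)$ along one orbit of a shift. By Lemma \ref{pkernel} it is enough to do so modulo a $p$-group, and this can be achieved by linear algebra. The idea of prescribing relations between widely separated translates is borrowed from the theory of binary shifts, where it serves to exclude invariant states (see \cite{NST}).

\begin{lemma}[Step Lemma]\label{step}
Let $N\geq2$ and $E=\Sym[0,N-1]$. There are an integer $D\geq N$, an embedding $f:E\to\Sym[1,D]$ and a non-empty finite set $Y$ of positive integers such that
\begin{enumerate}
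\item $f(\sigma(g))=\sigma(f(g))$ for all $g\in\Sym[0,N-2]$;
\item $\sigma^q(f(E))\leq\Sym[1,D]$ for $0\leq q\leq\max Y$;
\item $\sum_{q\in Y}\sigma^q(f(e_E))$ is a unit of $\Q\Sym[1,D]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=|E|$ and take $m$ from Lemma \ref{diagonals}. Choose a prime $p$ which does not divide the determinant of multiplication by $sx_m$ on $\Z[E^m]$. Then $sx_m$ is a unit of $\F_p[E^m]$. List the $s$-element subsets of $\{1,\dots,m\}$ as $I_1,\dots,I_r$, and fix bijections $\iota_i:\{1,\dots,s\}\to I_i$. Put
\[ q_i=2^iN,\qquad Y=\{q_1,\dots,q_r\},\qquad \ell=q_r+N,\qquad d=(2s+1)\ell . \]
The differences $q_i-q_j$ with $i\neq j$ are pairwise distinct non-zero multiples of $2N$. Below, $a,b$ range over $\{1,\dots,s\}$ and $i,j$ over $\{1,\dots,r\}$.

\medskip
\noindent\emph{Vectors and forms.}
Let $V$ be the field with $p^d$ elements, viewed as a vector space over $\F_p$, and let $\theta$ generate its multiplicative group. Put $v_a=\theta^{2a\ell}$. The vectors $\theta^cv_a$ with $|c|<\ell$ are distinct members of the basis $1,\theta,\dots,\theta^{d-1}$. So there are linear forms $\lambda_b$ on $V$ such that, for $|c|<\ell$,
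\[ \lambda_b(\theta^cv_a)=\begin{cases}1&\text{if $c=q_i-q_j$ and $\iota_i(a)=\iota_j(b)$ for some $i,j$,}\\ 0&\text{otherwise.}\end{cases} \]
For $u\in\Z$ put $v_{a,u}=\theta^uv_a$ and $\lambda_{a,u}(y)=\lambda_a(\theta^{-u}y)$. We claim that for $0\leq u,w<N$
\begin{equation}\label{gram}
\lambda_{b,q_j+w}(v_{a,q_i+u})=\begin{cases}1&\text{if $u=w$ and $\iota_i(a)=\iota_j(b)$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The left side is $\lambda_b(\theta^cv_a)$ with $c=q_i-q_j+u-w$, and $|c|<\ell$. If $c=q_{i'}-q_{j'}$, then $u=w$, and either $(i',j')=(i,j)$, or $i=j$ and $i'=j'$. In the latter case both $\iota_i(a)=\iota_j(b)$ and $\iota_{i'}(a)=\iota_{j'}(b)$ mean that $a=b$. This proves \eqref{gram}.

\medskip
\noindent\emph{A representation of $E$.}
The case $i=j$ of \eqref{gram} shows that the families $v_{a,u}$ and $\lambda_{a,u}$ $(0\leq u<N)$ are dual to each other. Hence $V$ is the direct sum of the span of these vectors and the common kernel of these forms. Let $g\in E$ act on the first summand by $v_{a,u}\mapsto v_{a,g(u)}$, and trivially on the second. This defines an embedding $\rho:E\to\GL(V)$. Its conjugates $\rho_q(g)=\theta^q\rho(g)\theta^{-q}$ are given by
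\begin{equation}\label{rho}
\rho_q(g)y=y+\sum_{a=1}^s\sum_{u=0}^{N-1}\lambda_{a,q+u}(y)\,\bigl(v_{a,q+g(u)}-v_{a,q+u}\bigr).
\end{equation}
Terms with $g(u)=u$ vanish, and therefore
\begin{equation}\label{shift}
\rho(\sigma(g))=\rho_1(g)\qquad\text{for } g\in\Sym[0,N-2].
\end{equation}

Let $\Sigma\leq\GL(V)$ be generated by the groups $\rho_{q_i}(E)$. The vectors $v_{a,q_i+u}$ $(0\leq u<N)$ are linearly independent, because the numbers $q_i+u$ are distinct and lie in $[0,\ell-1]$. Let $U$ be their span. Let $W$ be the $\F_p$-space with basis $\epsilon_{c,u}$ $(1\leq c\leq m,\ 0\leq u<N)$, on which $E^m$ acts faithfully by $(g_1,\dots,g_m)\epsilon_{c,u}=\epsilon_{c,g_c(u)}$. Define a linear surjection
\[ \pi:U\to W,\qquad v_{a,q_i+u}\mapsto\epsilon_{\iota_i(a),u} . \]
By \eqref{gram}, for $y\in U$ the scalar $\lambda_{b,q_j+w}(y)$ is the coefficient of $\epsilon_{\iota_j(b),w}$ in $\pi(y)$. Now \eqref{rho} shows that $\Sigma$ preserves $U$ and acts trivially on $V/U$ and on $\ker\pi$. It also shows that $\rho_{q_j}(g)$ acts on $U/\ker\pi=W$ as $\delta_{I_j}(g)$.

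We obtain a homomorphism $\Sigma\to E^m$. Its kernel acts trivially on each factor of $0\leq\ker\pi\leq U\leq V$, so it is a $p$-group. The element $\sum_j\sum_{g\in E}\rho_{q_j}(g)$ of $\Z\Sigma$ maps to $sx_m$. By Lemma \ref{pkernel},
\begin{equation}\label{unit}
\sum_{q\in Y}\rho_q(e_E)\ \text{ is a unit of } \Q\Sigma .
\end{equation}

\medskip
\noindent\emph{Return to permutations.}
Multiplication by $\theta$ permutes $V\setminus\{0\}$ in a single cycle. We cut this cycle open along a stretch of points fixed by $\rho(E)$. Since $s\ell<d$, there is $y_0\neq0$ with $\lambda_a(\theta^{-c}y_0)=0$ for all $a$ and all $0\leq c<\ell$. By \eqref{rho}, the group $\rho(E)$ fixes $\theta^{-c}y_0$ for $0\leq c<q_r$.

Put $D=p^d-1$ and identify $[1,D]$ with $V\setminus\{0\}$ by $c\mapsto\theta^cy_0$. This gives an embedding $\eta:\GL(V)\to\Sym[1,D]$, and we put $f=\eta\rho$. By the choice of $y_0$, the group $f(E)$ is supported in $[1,D-q_r]$. On this interval, multiplication by $\theta^q$ agrees with translation by $q$ whenever $0\leq q\leq q_r$. A conjugate of a permutation depends only on the restriction of the conjugating map to its support. Hence
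\[ \sigma^q(f(g))=\eta(\rho_q(g))\qquad(g\in E,\ 0\leq q\leq q_r). \]
This gives (ii). Together with \eqref{shift} it gives (i), and together with \eqref{unit} it gives (iii).
\end{proof}

\begin{remark}
By Theorem \ref{positive}(ii), no counterexample which contains $\Z^h$ and has Hirsch length $h$ can be virtually soluble. We do not know whether \eqref{conj} holds for all soluble groups. The groups of Theorem \ref{main} have elements of every prime order, so they do not decide \eqref{conj} over fields of positive characteristic. Nor do they decide the part of \cite[Conjecture III.1]{BK} which concerns countable groups.
\end{remark}

\end{document}
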